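\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}\newcommand{\HH}{\mathbb H}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}\newcommand{\fp}{\mathfrak p}
\newcommand{\va}{{\boldsymbol a}}\newcommand{\vb}{{\boldsymbol b}}
\newcommand{\vm}{{\boldsymbol m}}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tor}{Tor}
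\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Kontsevich complexes and direct images\\ of wild harmonic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the filtered Higgs bundle of the direct image of a wild
harmonic bundle from the original filtered Higgs bundle.
For a projective morphism of normal crossing pairs of any dimensions,
with good direct images, we prove that the spectral sheaves are related by
the logarithmic cotangent correspondence.
We deduce a formula for the whole parabolic filtration of the direct image,
including its irregular part.
Over a disc, after a ramified base change and a blow-up,
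the parabolic lattices are always the direct images of relative
Kontsevich complexes, modulo torsion.
The results hold for admissible variations of mixed twistor structure
and at every value of the twistor parameter.

\vspace{.1in}\noindent
Keywords: wild harmonic bundle, mixed twistor $\mathcal D$-module,
direct image, Kontsevich complex.

\vspace{.1in}\noindent
14F10, 32C38, 32S35, 53C07.
\end{abstract}

\section{Introduction}

\subsection{Direct images of wild harmonic bundles}

By a pair $(X,D)$ we mean a complex manifold with a simple normal
crossing divisor $D=\sum D_i$.
A good wild harmonic bundle $(E,\theta,h)$ on $(X,D)$ determines a
filtered Higgs bundle $(\cP_*E,\theta)$.
For a real divisor $\va=\sum a_iD_i$, the lattice $\cP_\va E$ consists of
the sections of norm $O(\prod|x_i|^{-a_i-\epsilon})$ for all $\epsilon>0$,
where $x_i$ is an equation of $D_i$.
If $X$ is projective, one obtains in this way exactly the polystable good
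filtered Higgs bundles with vanishing characteristic numbers \cite{KH}.

The theory of twistor $\mathcal D$-modules \cite{Sab,Wild,MTM} provides
direct images of such objects. One would like to know the corresponding
operation on filtered Higgs bundles. There are two difficulties.
The theory reaches parabolic filtrations through $V$-filtrations,
whose defining property is lost when the twistor parameter $\lambda$ is
set equal to $0$.
Moreover, a $V$-filtration sees only the regular part of the direct image.

The closest known results are the following.
Donagi, Pantev and Simpson \cite{DPS} solved the problem for tame harmonic
bundles with nilpotent Higgs residues on a semistable family of curves,
and discussed extensions to higher dimensions.
Mochizuki \cite{Kon} treated the wild line bundle with Higgs field
$d(\tau f)$ on $\CC_\tau\times Y$ along $\tau=0$.
There the answer is the family of Kontsevich complexes of $f$,
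and this explains the theorems of \cite{ESY,SY}.
In both cases the direct image is regular at the point considered.
Here we allow any rank, any dimensions, and irregular singularities
on both the source and the target.

\subsection{Main result}\label{ss:main}

Let $(X,D)$ and $(S,B)$ be pairs. Let $g:X\to S$ be a projective morphism,
surjective on each component, with $g^{-1}(B)\subset D$.
Put $d=\dim X-\dim S$ and write $D=D^v+D^h$, where $D^v=g^{-1}(B)$.
Fix a union $D_!$ of components of $D^h$.

Let $\cT$ be an admissible variation of mixed twistor structure on $(X,D)$,
for instance a good wild harmonic bundle, and let $\cM$ be its underlying
$\cR$-module.
Let $\cM[*,!]$ be its extension by $!$ along $D_!$ and by $*$ along the
other components of $D$. We set
\[
 \cF^i:=g_\dagger^{\,i-d}\bigl(\cM[*,!]\bigr)(*B).
\]
Throughout the paper we assume the following.
\begin{description}
\item[(G)] The $\cF^i$ are good-KMS modules on $(S,B)$
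(see \S\ref{ss:prelim}), and at each point their irregular values
together form a good set.
\end{description}
This is the condition under which the direct images have the filtered
bundles that we want to compute.
If $S$ is a sufficiently small disc and $B=\{0\}$, it is automatic.
In general it can be arranged, locally on $S$, by enlarging $B$ and blowing
up, and the direct images are then admissible variations
\cite[\S11.1]{MTM}.

Fix $\lambda_0\in\CC$. The fibres of $\cM$ and $\cF^i$ at
$\lambda=\lambda_0$ are filtered $\lambda_0$-flat bundles
$(\cP_*M,\DD)$ and $(\cP_*F^i,\DD)$.
The main case is $\lambda_0=0$, where they are filtered Higgs bundles.
For a real divisor $\vb$ supported on $B$, put
\[
 \va(\vb):=g^*\vb-\epsilon D_!\qquad(0<\epsilon\ll1).
\]

\paragraph{Spectral sheaves}
Let $A_X$ be the sheaf of logarithmic $\lambda_0$-differential operators
of $(X,D)$. We set
\[
 U_\va M:=A_X\cdot\cP_\va M\subset M,
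\]
and define $U_\vb F^i$ in the same way.
Let $g_{\log}$ be the direct image functor from $A_X$-modules to
complexes of $A_S$-modules (\S\ref{ss:push}).
For $\lambda_0=0$, the module $U_\va M$ is a coherent sheaf on the
logarithmic cotangent bundle, and $g_{\log}$ is given by the correspondence
\[
 T^*X(\log D)\xleftarrow{\ p\ }X\times_ST^*S(\log B)
 \xrightarrow{\ q\ }T^*S(\log B).
\]
Namely,
$g_{\log}N=Rq_*\bigl(Lp^*N\otimes\omega_X(D)\otimes
g^*\omega_S(B)^{-1}\bigr)[-d]$.

\begin{theorem}\label{thm:A}
For all $i$ and $\vb$, there are natural isomorphisms of $A_S$-modules
\[
 \cH^i\,g_{\log}\bigl(U_{\va(\vb)}M\bigr)\simeq U_\vb F^i,
\]
compatible with the inclusions for varying $\vb$.
\end{theorem}

No flatness or smoothness of $g$ is required.
After localization along $B$, the theorem gives the meromorphic bundles
$(F^i,\DD)$, and hence their irregular values.

\paragraph{Parabolic lattices}
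Now let $S$ be a germ at a point $s$.
A meromorphic function with poles in the boundary is called
\emph{monomial} at a point if it is holomorphic, or is a unit divided by a
monomial in the boundary coordinates.
Let $C\neq\emptyset$ be a good set of meromorphic functions on $(S,B)$.
We write $c$ also for $c\circ g$.
We call $C$ \emph{adapted} if $\fa-c$ is monomial whenever $c\in C$ and
$\fa$ is an irregular value of $M$ at a point of $g^{-1}(s)$,
or of some $F^i$ at $s$.
We call $C$ \emph{complete} if it contains all the irregular values of the
$F^i$ at $s$, modulo holomorphic functions.
An adapted complete set exists after a ramified covering of $S$ and a
modification of $X$ over $B$ (Proposition \ref{prop:exist}).

Let $U^c_\va M$ be defined like $U_\va M$, with $\DD$ replaced by $\DD-dc$.
Set
\[
 U^C_\va M:=\bigcap_{c\in C}U^c_\va M .
\]
The morphism $g$ is \emph{log smooth} if $g^*\Omega^1_S(\log B)$ is a
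subbundle of $\Omega^1_X(\log D)$. We then denote the quotient by
$\Omega^1_g$. If $S$ is a curve and $s\in B$, this always holds near
$g^{-1}(s)$.

\begin{theorem}\label{thm:B}
Let $C$ be adapted and complete. Then, inside $F^i$, we have
$\cP_\vb F^i=\bigcap_{c\in C}\cH^ig_{\log}(U^c_{\va(\vb)}M)$.
If $g$ is log smooth, then
\[
 \cP_\vb F^i\simeq
 R^ig_*\bigl(\Omega_g^\bullet\otimes U^C_{\va(\vb)}M\bigr).
\]
\end{theorem}

\subsection{An application to Kontsevich complexes}

Let $g$ be log smooth. The relative Kontsevich complex is the largest
subcomplex of $\Omega_g^\bullet\otimes M$ with terms in the parabolic
lattice:
\[
 K^p_\vb:=\bigl\{\omega\in\Omega^p_g\otimes\cP_{\va(\vb)}M\ \big|\
 \DD\omega\in\Omega^{p+1}_g\otimes\cP_{\va(\vb)}M\bigr\}.
\]
Its terms are coherent $\cO_X$-modules.
We call an adapted set $C$ \emph{non-degenerate} if, for each
$P\in g^{-1}(s)$ and each irregular value $\fa$ of $M$ at $P$,
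there is $c\in C$ such that $\fa-c$ is holomorphic, or
$d\log(\fa-c)$ is non-zero in the fibre of $\Omega^1_g$ at $P$.

\begin{theorem}\label{thm:C}
A non-degenerate set $C$ is complete. If such a set exists, then
$R^ig_*K^\bullet_\vb\simeq\cP_\vb F^i$ for all $i$ and $\vb$.
In particular, the sheaves $R^ig_*K_\vb^\bullet$ are locally free.
\end{theorem}

The set $C=\{0\}$ is non-degenerate if $M$ is tame.
It is also non-degenerate if $s\notin B$, because a polar $\fa$ gives a form
$d\log\fa$ with a non-zero residue.
Taking $S$ to be a point, we see that $\dim\HH^i(X,K^\bullet)$ does not
depend on $\lambda_0$. For the line bundle with Higgs field $df$,
this is the known statement about Kontsevich's complex
$(\Omega_f^\bullet,\lambda_0d+df)$.

Over a curve, the Kontsevich complexes determine the filtration even in
the degenerate case.

\begin{theorem}\label{thm:D}
Let $S$ be a small disc and $B=\{0\}$. Let $g$ and $\cT$ be arbitrary.
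After a ramified base change and a modification over $0$, we have
\[
 \cP_\vb F^i\simeq R^ig_*K^\bullet_\vb\big/\text{\rm torsion}
 \qquad\text{for all $i$ and $\vb$}.
\]
More precisely, this holds on every model which has an adapted complete set.
\end{theorem}

Thus a section of the direct image has growth order at most $\vb$ exactly
when it is represented by a logarithmic cocycle of order at most
$\va(\vb)$. For $\lambda_0=1$, Theorems \ref{thm:B}--\ref{thm:D} are
irregular versions of Steenbrink's description of the canonical extension
of a Gauss--Manin connection \cite{St}.

If $\cT$ is a harmonic bundle, the image of its $!$-direct image in its
$*$-direct image is again a harmonic bundle, and Corollary \ref{cor:pure}
gives its filtration. For a family of curves and $i=1$, this is the bundle
studied in \cite{DPS}.
We do not treat the middle extension along $D^h$ in higher relative
dimension.

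The proofs in \cite{DPS,Kon} compute a $V$-filtration on the source.
We avoid that computation. We show instead that $g_{\log}$ becomes
$g_\dagger$ after extension of scalars to $\cR$, and that this extension
loses no information once all tame twists of rank one are allowed.
Several ingredients are borrowed.
The lattices $\cU_{\va,k}$ below are Deligne's good lattices \cite{ES},
and the twists by $c$ come from his irregular nearby cycles \cite{DMR}.
In the regular case, Proposition \ref{prop:tor} is the logarithmic
comparison used by Wei \cite{Wei}; see also \cite{Koch} for direct images
of $V$-multifiltrations without slope.
The residue argument of \S\ref{ss:comparison} is of the kind used in
\cite{Katz,Saito}, and the reduction of pole orders in \S\ref{ss:C}
follows \cite{ESY,Kon}.

\paragraph{Outline of the paper}
In \S\ref{s:log} we recall what we need from \cite{Wild,MTM} and study
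extension of scalars from logarithmic operators.
Theorem \ref{thm:A} is proved in \S\ref{s:A}.
In \S\ref{s:par} we deduce the other three theorems and give two examples.

\section{Logarithmic $\cR$-modules}\label{s:log}

\subsection{Preliminary}\label{ss:prelim}

Sheaves on $\CC_\lambda\times X$ are regarded as germs along
$\{\lambda_0\}\times X$, and $\cO$ is the structure sheaf.
We put $\mu=\lambda-\lambda_0$. A module is \emph{strict} if it has no
$\mu$-torsion.
The algebra $\cR_X$ is generated over $\cO$ by the operators
$\eth_i=\lambda\partial_{x_i}$. If $D=\{x_1\cdots x_\ell=0\}$,
the subalgebra $\cA_X$ is generated by the $x_i\eth_i$ $(i\le\ell)$ and the
$\eth_i$ $(i>\ell)$.
Their reductions modulo $\mu$ are $R_X$ and $A_X$.
All four sheaves are coherent and have Noetherian stalks.

For $u=(a,\alpha)\in\RR\times\CC$, we set
\[
 \fp(\lambda,u)=a+2\operatorname{Re}(\lambda\bar\alpha),\qquad
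 \fe(\lambda,u)=\alpha-a\lambda-\bar\alpha\lambda^2 .
\]
The map $u\mapsto(\fp(\lambda_0,u),\fe(\lambda_0,u))$ is an $\RR$-linear
automorphism of $\RR\times\CC$, and the polynomial $\fe(\cdot,u)$
determines $u$.

\paragraph{Good-KMS modules}
Let $\pol\fa$ denote the polar divisor of a monomial function $\fa$.
A finite set of functions, distinct modulo holomorphic functions, is
\emph{good} if its elements and their differences are monomial, and the
polar divisors of the differences are totally ordered.

A good-KMS module $\cM$ on $(X,D)$ \cite[\S5.1]{MTM} is a locally free
$\cO(*D)$-module with a family of flat $\lambda$-connections $\DD$.
It carries canonical locally free lattices $\cQ_\va\cM$ with the following
properties.
\begin{description}
\item[(K1)] They form an increasing, locally discrete and right continuous
family, and $\cQ_{\va+D_i}=\cQ_\va(D_i)$.
The quotient $\cQ_\va/\cQ_{\va-\epsilon D_i}$ is locally free on
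$\CC_\lambda\times D_i$.
\item[(K2)] Near each $P\in D$ there is a covering $\varphi$, given by
$x_i=y_i^e$ $(i\le\ell)$, such that $\varphi^*\cM$ is good-KMS,
$\cQ_\va\cM$ is the Galois invariant part of
$\cQ_{\varphi^*\va}\varphi^*\cM$, and the completion of the latter at the
point over $P$ is a direct sum
$\bigoplus_{\fa\in\cI_P}\widehat\cQ_\fa$.
Here $\cI_P$ is a good set, and $\DD-d\fa$ is logarithmic on
$\widehat\cQ_\fa$. The decompositions are compatible for varying $\va$.
The elements of $\cI_P$ are the irregular values at $P$;
they induce those at nearby points.
\item[(K3)] On the part of weight $a$ of $\widehat\cQ_\fa$ along
$y_i=0$, the residue of $\DD-d\fa$ is annihilated by a product of
polynomials $T-\fe(\lambda,u)$ with $\fp(\lambda_0,u)=a$.
\end{description}
By definition, $M=\cM/\mu$ and $\cP_\va M=\cQ_\va\cM/\mu$.
We call the decomposition in (K2) the \emph{formal model}.
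Completion is faithfully flat, and taking invariants is exact.
Hence $\cO$-linear assertions can be checked in the formal model.

\paragraph{Results on twistor $\mathcal D$-modules}
We use the following theorems of Mochizuki.
\begin{description}
\item[(T1)] \cite{Wild}, \cite[\S9.1]{MTM}
The module underlying an admissible variation is good-KMS.
The polarized pure ones correspond to good wild harmonic bundles, and for
$\lambda_0=0$ their filtration $\cP_*$ is the one given by growth orders.
Admissibility passes to kernels, images and cokernels, and to pull-backs by
morphisms of pairs. It passes to the tensor product with a good wild
harmonic line bundle, if the resulting sets of irregular values are good.
\item[(T2)] \cite[\S5.3, \S5.4, Chapter 10]{MTM}
If $\cM$ underlies an admissible variation, then
\[
 \cM[*,!]=\cR_X\otimes_{\cA_X}\bigl(\cA_X\cdot\cQ_{D-\epsilon D_!}\cM\bigr)
\]
underlies a mixed twistor $\mathcal D$-module. It is unchanged by the
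localization $[*H]$ along any effective divisor $H$ supported on $D-D_!$.
\item[(T3)] \cite[\S3.3, \S7.2, \S11.2]{MTM}
The modules underlying mixed twistor $\mathcal D$-modules are strict.
The functors $g^j_\dagger$ preserve mixed twistor $\mathcal D$-modules when
$g$ is projective, and they commute with localization, which is exact.
\item[(T4)] \cite[\S3.1, \S3.3, \S5.4]{MTM}
Let $\cG$ underlie a mixed twistor $\mathcal D$-module on $S$.
Suppose that $\cG=\cG[*B]$ and that $\cF=\cG(*B)$ is good-KMS.
Then $\cG\to\cF$ is injective, and
$\cG=\cR_S\otimes_{\cA_S}(\cA_S\cdot\cQ_B\cF)$.
\end{description}

\subsection{The modules $\cU_\va\cM$}

Let $\cM$ be good-KMS. We put $\cU_\va\cM=\cA_X\cdot\cQ_\va\cM$.
It is a coherent $\cA_X$-module.
For $k\ge0$, let $\cU_{\va,k}$ be the submodule obtained by using operators
of order at most $k$. For $k<0$, we define inductively
\[
 \cU_{\va,k}=\{m\in\cU_{\va,k+1}\mid
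 \DD m\in\Omega^1_X(\log D)\otimes\cU_{\va,k+1}\}.
\]
The class $\vartheta_i$ of $x_i\eth_i$ in $\cA_X/x_i\cA_X$ is central,
and it does not depend on the coordinates.

\begin{lemma}\label{lem:local}
\begin{description}
\item[\rm(i)] In the formal model, $\cU_{\va,k}$ is
$\bigoplus\widehat\cQ_\fa(k\pol\fa)$, and $\cU_\va\cM$ is
$\bigoplus\widehat\cQ_\fa(*\pol\fa)$.
\item[\rm(ii)] The quotient $\cM/\cU_\va\cM$ is strict, and the support of
a non-zero germ of it contains a germ of some $\CC_\lambda\times D_i$.
In particular, $\cU_\va\cM/\mu=U_\va M$.
\item[\rm(iii)] Locally, $\cU_\va\cM/\cU_{\va-\epsilon D_i}\cM$ is
annihilated by $x_i$ and by a product of operators
$\vartheta_i-\fe(\lambda,u)$ with $\fp(\lambda_0,u)=a_i$.
\end{description}
\end{lemma}
\pf
A frame of logarithmic vector fields on $X$ lifts to an invariant frame
on the covering. So the constructions commute with taking invariants.
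Modulo operators which preserve $\widehat\cQ_\fa(k\pol\fa)$,
a logarithmic vector field $\xi$ acts on this lattice as $\xi(\fa)$.
The pole of $\xi(\fa)$ is at most $\pol\fa$.
If $\fa$ has a pole along $y_i=0$, then $y_i\partial_{y_i}\fa$ is a unit
times $\fa$. This proves (i).

By (i), the formal model of $\cM/\cU_\va\cM$ is a direct sum of modules
whose associated primes are among the $(y_i)$. This gives (ii).
In (iii), the summand indexed by $\fa$ vanishes if $\fa$ has a pole along
$y_i=0$. Otherwise $y_i\partial_{y_i}\fa$ acts on it as $0$,
and we apply (K3), using $x_i\eth_{x_i}=e^{-1}y_i\eth_{y_i}$.
\qed

For a complex $\cN$ of $\cA_X$-modules, we set
\[
 \Ind\cN:=\cR_X\otimes^L_{\cA_X}\cN(D).
\]
We use the same notation for $A_X$-modules, and on $(S,B)$.
This functor is right exact, and it commutes with derived reduction
modulo $\mu$.

\begin{proposition}\label{prop:tor}
The complexes $\Ind\cU_\va\cM$ and $\Ind U_\va M$ are concentrated in
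degree $0$.
\end{proposition}
\pf
Since $\cU_\va\cM(D)=\cU_{\va+D}\cM$, we have to show that
$\Tor_j^{\cA_X}(\cR_X,\cU_\va\cM)=0$ for $j>0$ and all $\va$.
It suffices to prove this for the graded objects of the filtrations by
order. We have $\Gr\cA_X=\cO[\eta_1,\dots,\eta_n]$ and
\[
 \Gr\cR_X=(\Gr\cA_X)[\xi_1,\dots,\xi_\ell]\big/
 (\eta_i-x_i\xi_i)_{i\le\ell}.
\]
So the graded Tor groups are the Koszul homology groups of the elements
$\eta_i-x_i\xi_i$ acting on $(\Gr\cU_\va\cM)[\xi]$.

Let $\widehat\cO'$ be the completed local ring of the covering.
By Lemma \ref{lem:local}, the completion of $\Gr\cU_\va\cM$ is a direct
summand of a sum of modules $\widehat\cO'[w]/(y^\vm w)$,
where $y^\vm$ is an equation of $\pol\fa$.
Here $\eta_i$ acts as $\gamma_iw$, and $\gamma_i$ is a unit if $m_i>0$.
In the regular ring $\widehat\cO'[w,\xi]$, consider the $\ell+1$ elements
\[
 y^\vm w,\qquad \gamma_iw-y_i^e\xi_i\quad(1\le i\le\ell).
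\]
At a common zero with $w\ne0$, we would have $y_i=0$ for some $i$ with
$m_i>0$, and then $\gamma_iw=0$, which is impossible.
Thus the common zeros are given by $w=0$ and $y_i\xi_i=0$ $(i\le\ell)$.
This locus has codimension $\ell+1$, so the Koszul complex has no higher
homology. The same proof works modulo $\mu$.
\qed

\subsection{A vanishing criterion}

Let $S$ be a polydisc with $B=\{t_1\cdots t_r=0\}$.
For $z\in\CC^r$, let $L_z=\cO_S\,v$ be the $A_S$-module with
$\DD v=v\sum z_j\,dt_j/t_j$.

\begin{proposition}\label{prop:cons}
Let $T$ be a coherent $A_S$-module.
If $\cH^0\Ind(T\otimes L_z)=0$ on $S$ for all $z\in\CC^r$, then $T=0$.
\end{proposition}

We need a sheaf version of Dixmier's countability argument.

\begin{lemma}\label{lem:dix}
Let $\sigma$ be an endomorphism of a non-zero coherent $A_S$-module $T$.
Then $\sigma-z$ fails to be surjective for some $z\in\CC$.
\end{lemma}
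\pf
Suppose the contrary. The stalks of $T$ are Noetherian, so every
$\sigma-z$ is bijective.
Pass to an open set on which $T$ is an increasing union of coherent
$\cO_S$-modules $T_k$ $(k\ge0)$, and on which the support $Z$ of $T_0$ is a
non-empty connected submanifold.
Let $W_k\subset T_k$ and $W\subset T$ be the subsheaves annihilated by the
ideal of $Z$. Then $W_0$ has support $Z$, and every $\sigma-z$ is bijective
on $W$.
By Baire's theorem, there is $y\in Z$ at which $W_0$ and all the
$W_{k+1}/W_k$ are free over $\cO_Z$.
The fibre $W_y/\mathfrak m_yW_y$ is then non-zero and of countable
dimension. But it is a vector space over the field $\CC(\sigma)$,
whose dimension over $\CC$ is uncountable.
\qed

\noindent{\bf Proof of Proposition \ref{prop:cons}}\hspace{.1in}
Suppose that $T\ne0$. Choose a point of its support which lies on the least
possible number of components of $B$, say on $\{t_j=0\}$ for $j\in J$.
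We work near this point.
There $T$ is supported on $Z=\{t_j=0\ (j\in J)\}$.
Since $t_jA_S=A_St_j$, each $t_j$ $(j\in J)$ is nilpotent on $T$.
Hence $T/\sum_{j\in J}t_jT\ne0$.

The $t_j\eth_j$ $(j\in J)$ are commuting $A_S$-linear endomorphisms of this
quotient. Applying Lemma \ref{lem:dix} to them successively, we find $z$
and a non-zero quotient $T'$ of $T\otimes L_z$ which is annihilated by
$t_j$ and $t_j\eth_j$ for all $j\in J$.
Then $T'(B)$ is annihilated by the $t_j$ and by the elements
$\eth_jt_j=t_j\eth_j+\lambda_0$ of $A_S$.
So it is an $R_Z$-module, and it embeds $A_S$-linearly into its direct
image $T'(B)[\eth_j\ (j\in J)]$, which is an $R_S$-module.
Therefore $\cH^0\Ind T'\ne0$. This is a quotient of
$\cH^0\Ind(T\otimes L_z)$, a contradiction.
\qed

\subsection{Logarithmic push-forward}\label{ss:push}

Because $g^{-1}(B)\subset D$, the sheaf $g^*\cA_S$ is an
$(\cA_X,g^{-1}\cA_S)$-bimodule. We define
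\[
 g_{\log}\cN:=Rg_*\Bigl(\bigl(\omega_X(D)\otimes\cN\bigr)
 \otimes^L_{\cA_X}g^*\cA_S\Bigr)\otimes\omega_S(B)^{-1}[-d],
\]
and similarly modulo $\mu$.
This functor commutes with derived reduction modulo $\mu$, with localization
along components of $B$, and with tensoring by $\cA_S$-modules that are
line bundles.
If $\cN$ has a good filtration, the cohomology of $g_{\log}\cN$ is
$\cA_S$-coherent. As for $\mathcal D$-modules, one resolves $\cN$ by modules
induced from coherent $\cO$-modules and applies Grauert's theorem.
If $g$ is log smooth, the relative Spencer resolution of $g^*\cA_S$ gives
\begin{equation}\label{eq:rel}
 g_{\log}\cN=Rg_*(\Omega^\bullet_g\otimes\cN),
\end{equation}
and $\cA_S$ acts on the cohomology by the Gauss--Manin connection.

\begin{lemma}\label{lem:push}
\begin{description}
\item[\rm(i)] We have $\Ind(g_{\log}\cN)\simeq g_\dagger(\Ind\cN)[-d]$.
\item[\rm(ii)] Let $B=\{t=0\}$ be smooth, and write $g^*B=\sum N_iD_i$.
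Suppose that $N_i>0$ and that the ideal of $D_i$ annihilates $\cN$.
Then $\vartheta_i$ induces the operator $N_i\,t\eth_t$ on the cohomology of
$g_{\log}\cN$.
\end{description}
\end{lemma}
\pf
(i) Pass to right modules. By the projection formula, both sides are
$Rg_*\bigl((\omega_X(D)\otimes\cN)\otimes^L_{\cA_X}g^*\cR_S\bigr)[-d]$.

(ii) Multiplication by $x_i$ is injective on $g^*\cA_S$.
So we may form the tensor product over $\cA_X/x_i$ with the bimodule
$g^*\cA_S/x_i$.
Modulo $x_i$, the differential of $g$ sends $x_i\partial_{x_i}$ to
$N_i\,t\partial_t$, and $t\eth_t$ is central modulo $t$.
Hence the left action of $\vartheta_i$ on this bimodule equals the right
action of $N_i\,t\eth_t$.
The passage between left and right modules changes the sign of both
operators.
\qed

\section{Direct images of the spectral sheaves}\label{s:A}

\subsection{The comparison morphism}\label{ss:comparison}

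Put $\cN=g_{\log}\,\cU_{\va(\vb)}\cM$ and $\cN^i=\cH^i\cN$.
The complex $\cN(*B)$ does not depend on $\vb$.
Proposition \ref{prop:tor} and (T2) give $\Ind\cU_{\va(0)}\cM=\cM[*,!]$.
Since $\cA_S(*B)=\cR_S(*B)$, Lemma \ref{lem:push}(i) identifies
$\cN^i(*B)$ with $\cF^i$. Let
\[
 \phi^i:\cN^i\longrightarrow\cF^i
\]
be the localization map.

\begin{proposition}\label{prop:into}
The image of $\phi^i$ is contained in $\cU_\vb\cF^i$.
\end{proposition}
\pf
By Lemma \ref{lem:local}(ii), applied to $\cF^i$, it is enough to consider
the stalk at a smooth point $s$ of $B$.
Write $B=\{t=0\}$, $\vb=bB$ and $g^*B=\sum N_jD_j$.
Near the compact fibre $g^{-1}(s)$, the module
\[
 \cU_{\va(\vb)}\cM\big/t\,\cU_{\va(\vb)}\cM
 =\cU_{\va(\vb)}\cM\big/\cU_{\va(\vb-B)}\cM
\]
has a finite filtration with quotients
$\cU_\va\cM/\cU_{\va-\epsilon D_j}\cM$, where $N_j>0$ and $a_j\le N_jb$.
Apply Lemma \ref{lem:local}(iii), Lemma \ref{lem:push}(ii) and the long
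exact sequences. Since $\fp$ and $\fe$ are $\RR$-linear in $u$, we obtain
\begin{equation}\label{eq:bfn}
 \beta(t\eth_t)\,\cN^i\subset t\,\cN^i,\qquad
 \beta(T)=\prod_\nu\bigl(T-\fe(\lambda,u_\nu)\bigr),\quad
 \fp(\lambda_0,u_\nu)\le b .
\end{equation}

Suppose that the image of $\phi^i$ is not contained in $\cU_{bB}\cF^i$.
It is finitely generated, so it is contained in $\cU_{b'B}\cF^i$ for a
least number $b'>b$.
It then has a non-zero image $T$ in
$\cU_{b'B}\cF^i/\cU_{(b'-\epsilon)B}\cF^i$.
By (\ref{eq:bfn}), the operator $\beta(t\eth_t)$ annihilates $T$.
By Lemma \ref{lem:local}(iii), so does a product of operators
$t\eth_t-\fe(\lambda,u')$ with $\fp(\lambda_0,u')=b'$.
No $u'$ equals a $u_\nu$, so the resultant of these two polynomials is a
non-zero polynomial in $\lambda$ which annihilates $T$.
This contradicts the strictness in Lemma \ref{lem:local}(ii).
\qed

\subsection{Proof of Theorem \ref{thm:A}}

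We regard $\phi^i$ as a map to $\cU_\vb\cF^i$, and we prove the following
statement for all $i$.
\begin{description}
\item[$(P_i)$:] The module $\cN^i$ is strict, and $\phi^i$ induces an
isomorphism $\cN^i/\mu\simeq U_\vb F^i$.
\end{description}
These statements imply the theorem, because $g_{\log}U_{\va(\vb)}M$ is the
derived reduction of $\cN$ modulo $\mu$.
They are local, so let $S$ be a polydisc with $B=\{t_1\cdots t_r=0\}$.

\subsubsection{Twists}

Given $z\in\CC^r$, choose $u_j=(a_j,\alpha_j)$ such that
\[
 \fp(\lambda_0,u_j)=-b_j,\qquad \fe(\lambda_0,u_j)=z_j .
\]
Consider the tame harmonic line bundle $\mathbb L$ with metric
$\prod|t_j|^{-2a_j}$ and Higgs field $\sum\alpha_j\,dt_j/t_j$.
Its module has a frame $v$ of parabolic degree $-\vb$ with
$\DD v=v\sum\fe(\lambda,u_j)\,dt_j/t_j$.
Put $\cL=\cO\,v$. Then $\cL/\mu=L_z$, and
\[
 \cU_{\va(\vb)}\cM\otimes g^*\cL=\cU_{\va(0)}(\cM\otimes g^*\cL),\qquad
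 \cU_\vb\cF^i\otimes\cL=\cU_0(\cF^i\otimes\cL).
\]
The variation $\cT\otimes g^*\mathbb L$ is admissible by (T1).
Proposition \ref{prop:tor}, (T2) and Lemma \ref{lem:push}(i) give
\[
 \Ind(\cN\otimes\cL)=g_\dagger\bigl((\cM\otimes g^*\cL)[*,!]\bigr)[-d].
\]
Let $\cG^i$ be the $i$-th cohomology of this complex.
By (T2) and (T3), it is strict and $\cG^i=\cG^i[*B]$.
Moreover, $\cG^i(*B)=\cF^i\otimes\cL$.
So (T4) gives
\begin{equation}\label{eq:G}
 \cG^i=\Ind(\cU_\vb\cF^i\otimes\cL)\ \subset\ \cF^i\otimes\cL .
\end{equation}
The edge map $\cH^0\Ind(\cN^i\otimes\cL)\to\cG^i$ is the map induced by
$\phi^i$. Indeed, the two maps agree after localization along $B$,
and $\cG^i$ embeds in its localization.

\subsubsection{Descending induction}

The statement $(P_i)$ is trivial for large $i$. Assume $(P_j)$ for all $j>i$.
Let $I_z$ be the functor $\Ind(\,\cdot\otimes\cL)$ followed by derived
reduction modulo $\mu$.
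By $(P_j)$ and Proposition \ref{prop:tor}, the complex $I_z(\cN^j)$ is
concentrated in degree $0$ for $j>i$.
Hence $I_z(\tau_{>i}\cN)$ lies in degrees $>i$.
By right exactness and the strictness of the $\cG^j$, we obtain
\[
 \cH^0I_z(\cN^i)=\cH^iI_z(\tau_{\le i}\cN)=\cH^iI_z(\cN)=\cG^i/\mu .
\]
In view of (\ref{eq:G}), this says that
$\bar\phi:\cN^i/\mu\to U_\vb F^i$ becomes an isomorphism under
$\cH^0\Ind(\,\cdot\otimes L_z)$, for every $z$.

Proposition \ref{prop:cons}, applied to the cokernel, shows that
$\bar\phi$ is surjective.
Since $\cH^{-1}\Ind(U_\vb F^i\otimes L_z)=0$, the functor
$\cH^0\Ind(\,\cdot\otimes L_z)$ then annihilates the kernel of $\bar\phi$.
So $\bar\phi$ is bijective, again by Proposition \ref{prop:cons}.

Finally, the image of $\phi^i$ is strict. Hence
$\operatorname{Ker}\phi^i/\mu$ injects into
$\operatorname{Ker}\bar\phi=0$.
Thus $\mu$ is a surjective endomorphism of the Noetherian stalks of
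$\operatorname{Ker}\phi^i$, and so it is injective on them.
It follows that $\cN^i$ is strict.
This proves $(P_i)$, and Theorem \ref{thm:A}.
\qed

\subsection{The pure case}

Let $\cT$ be a good wild harmonic bundle.
Write $\cF^i_!$ and $\cF^i_*$ for the direct images with $D_!=D^h$ and
$D_!=\emptyset$, and suppose that the sum of all of them is admissible on
$(S,B)$.
By the usual weight estimates for $!$ and $*$, the image $\cF^i_{!*}$ of
$\cF^i_!\to\cF^i_*$ is pure. So it is a good wild harmonic bundle.

\begin{corollary}\label{cor:pure}
The lattice $\cP_\vb F^i_{!*}$ is the image of the map
$\cP_\vb F^i_!\to\cP_\vb F^i_*$ induced by the inclusion
$U_{g^*\vb-\epsilon D^h}M\subset U_{g^*\vb}M$.
\end{corollary}
\pf
The map $F^i_{!*}\to F^i_*$ is injective, because $\cF^i_*/\cF^i_{!*}$ is
strict.
Localization is exact, so $\cF^i_![*B]\to\cF^i_{!*}[*B]$ is surjective,
also after twisting by any $\mathbb L$.
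By (T4) and Proposition \ref{prop:cons}, the map
$U_\vb F^i_!\to U_\vb F^i_{!*}$ is surjective.
Apply this on a ramified covering of $S$, after replacing $\DD$ by $\DD-dc$
for an irregular value $c$.
By Lemma \ref{lem:local}(i), we get surjectivity for the summand of
$\cP_\vb$ indexed by $c$ in the formal model.
\qed

If every irregular value has a pole along every component of $D^h$ through
the point considered, the inclusion in the corollary is an equality.
In that case $\cF^i_!=\cF^i_*$ is itself a harmonic bundle.

\section{The parabolic filtration}\label{s:par}

In this section $S$ is a germ at $s$.

\subsection{Adapted sets}

\begin{lemma}\label{lem:ultra}
If $\fa$, $\fb$ and $\fa-\fb$ are monomial, then $\pol\fa$ and $\pol\fb$
are comparable, and $\pol(\fa-\fb)\le\max(\pol\fa,\pol\fb)$.
\end{lemma}
\pf
Suppose that they are not comparable, and let $y^{\boldsymbol n}$ be an
equation of their supremum.
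Then $y^{\boldsymbol n}(\fa-\fb)$ is a combination of two coprime
non-constant monomials with unit coefficients.
It vanishes at the origin and is divisible by no $y_i$.
So $\fa-\fb$ is not monomial. The second assertion is clear.
\qed

Let $C$ be adapted and $\emptyset\ne C'\subset C$.
By the lemma, the divisors $\pol(\fa-c)$ $(c\in C')$ are totally ordered.
Let $\pol_{C'}\fa$ be the least of them.
Put $\widehat\cP_\fa=\widehat\cQ_\fa/\mu$.
Lemma \ref{lem:local}(i) shows that, in the formal model,
\begin{equation}\label{eq:UC}
 U^{C'}_\va M\quad\text{is}\quad
 \bigoplus_\fa\widehat\cP_\fa(*\pol_{C'}\fa).
\end{equation}
The same holds for $F^i$. Hence the following conditions are equivalent:
$C$ is complete; $U^C_\vb F^i=\cP_\vb F^i$ for all $i$; all the
$U^C_\vb F^i$ are finitely generated over $\cO_S$.

\begin{proposition}\label{prop:exist}
After a covering of $S$ ramified along $B$, and a projective modification
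of the pull-back of $X$ which is an isomorphism outside the preimage of $B$,
there is an adapted complete set.
\end{proposition}
\pf
These operations replace $\cF^i$ by its pull-back, from which
$\cP_*F^i$ is recovered by taking invariants.
So we may assume that the $F^i$ are unramified.
Let $C$ be their set of irregular values, or $\{0\}$ if all the $F^i$ vanish.
It is good by (G).

Fix $c\in C$. Near $P\in X$, choose Galois stable representatives of the
irregular values $\fa$, and let $r(\fa)$ be the rank of $\widehat\cQ_\fa$.
The coefficients of $\prod_\fa(T-\fa+c)^{r(\fa)}$ generate a fractional
ideal on $X$. Let $\mathcal J_c$ be its integral closure.
By Gauss's lemma, the value of $\mathcal J_c$ at a valuation $v$ centred
near $P$ is
\[
 \sum_\fa r(\fa)\min\bigl(0,v(\fa-c)\bigr).
\]
This does not depend on the representatives, so $\mathcal J_c$ is globally
defined. Outside $D^v$, the function $c$ is holomorphic, and
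$\mathcal J_c$ is invertible with divisor supported on $D$.

By Hironaka's theorem, after a modification over $B$ all the $\mathcal J_c$
become invertible, and the boundary is still a simple normal crossing
divisor.
On a local ramified covering of the new space, write $\fa-c=p_\fa/q_\fa$
with $p_\fa$ and $q_\fa$ coprime.
The coefficients of $\prod(q_\fa T-p_\fa)^{r(\fa)}$ have no common factor
and generate a principal ideal. So they generate the unit ideal.
Hence $p_\fa$ or $q_\fa$ is a unit for each $\fa$.
Since $q_\fa$ vanishes only on the boundary, $\fa-c$ is monomial.
\qed

\subsection{Proof of Theorem \ref{thm:B}}

Let $C$ be adapted. For $c\in C$, apply Theorem \ref{thm:A} to the tensor
product of $\cT$ with the harmonic line bundle with Higgs field $-dc$.
It is admissible by (T1), and it satisfies (G).
We obtain
\begin{equation}\label{eq:c}
 \cH^ig_{\log}\bigl(U^c_{\va(\vb)}M\bigr)=U^c_\vb F^i\subset F^i .
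\end{equation}
Together with (\ref{eq:UC}), this gives the first assertion of the theorem.
The second is the case $C'=C$ of the next proposition.
We omit the indices $\va(\vb)$ and $\vb$.

\begin{proposition}\label{prop:MV}
Let $g$ be log smooth, let $C$ be adapted, and let
$\emptyset\ne C'\subset C$.
Then $R^ig_*(\Omega_g^\bullet\otimes U^{C'}M)\to F^i$ is injective,
with image $U^{C'}F^i$.
\end{proposition}
\pf
We use induction on $|C'|$.
The form $dc$ vanishes in $\Omega^1_g$, so the case $|C'|=1$ follows from
(\ref{eq:rel}) and (\ref{eq:c}).

Let $|C'|>1$. Let $Z$ be the largest of the divisors $\pol(c-c')$
$(c,c'\in C')$, and choose $c_0\in C'$ in a pair attaining it. Put
\[
 C_1=\{c\in C'\mid\pol(c-c_0)\ne Z\},\qquad C_2=C'\setminus C_1 .
\]
Both sets are non-empty, and $\pol(c_1-c_2)=Z$ for $c_1\in C_1$ and
$c_2\in C_2$. We claim that
\begin{equation}\label{eq:MV}
 0\to U^{C'}M\to U^{C_1}M\oplus U^{C_2}M\to U^{c_0}M(*g^*Z)\to0
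\end{equation}
is exact, where the last map is the difference.
Fix an irregular value $\fa$, and choose $c_k\in C_k$ with
$\pol(\fa-c_k)=\pol_{C_k}\fa$. By Lemma \ref{lem:ultra},
\[
 \max\bigl(\pol(\fa-c_1),\pol(\fa-c_2)\bigr)
 =\sup\bigl(\pol(\fa-c_0),g^*Z\bigr).
\]
Indeed, the left side is at least $\pol(c_1-c_2)=g^*Z$,
and the poles of the $c_k-c_0$ are at most $g^*Z$.
Now (\ref{eq:UC}) gives $U^{C_1}M+U^{C_2}M=U^{c_0}M(*g^*Z)$,
which is the claim.
The same argument gives the exact sequence
\[
 0\to U^{C'}F^i\to U^{C_1}F^i\oplus U^{C_2}F^i\to U^{c_0}F^i(*Z)\to0 .
\]
Apply $Rg_*(\Omega_g^\bullet\otimes\,\cdot\,)$ to (\ref{eq:MV}).
By induction, the map induced by the last arrow of (\ref{eq:MV}) is, in each
degree, the surjection in this sequence.
So the connecting maps vanish, and the proposition follows.
\qed

\subsection{Proof of Theorem \ref{thm:C}}\label{ss:C}

\begin{lemma}\label{lem:qis}
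If $C$ is non-degenerate, the inclusion
$K^\bullet\subset\Omega_g^\bullet\otimes U^CM$ is a quasi-isomorphism.
\end{lemma}
\pf
Let $U^c_k$ be the reduction modulo $\mu$ of the lattice
$\cU_{\va(\vb),k}$ formed with $\DD-dc$.
For $k\ge0$, put $\Lambda_k=\bigcap_{c\in C}U^c_k$.
In the formal model it is $\bigoplus\widehat\cP_\fa(k\pol_C\fa)$.
Thus $\Lambda_0=\cP M$ and $\bigcup\Lambda_k=U^CM$.
For $k\ge1$, the operator $\DD$ induces an $\cO_X$-linear sequence
\begin{equation}\label{eq:koszul}
 \Omega_g^{p-1}\otimes\Lambda_{k-1}\to
 \Omega_g^p\otimes\Lambda_k/\Lambda_{k-1}\to
 \Omega_g^{p+1}\otimes\Lambda_{k+1}/\Lambda_k .
\end{equation}
We check on the summand indexed by $\fa$ that it is exact.
Take $c$ as in the definition of non-degeneracy.
If $\fa-c$ is holomorphic, the middle term vanishes.
Otherwise the relative differential of $\fa$ is $(\fa-c)\kappa$,
where $\kappa$ is a nowhere vanishing section of $\Omega_g^1$.
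Its pole is at most $\pol(\fa-c')$ for every $c'\in C$,
so $\pol(\fa-c)=\pol_C\fa$.
The exactness of (\ref{eq:koszul}) now follows from that of the Koszul
complex of $\kappa$.

Let $\omega\in\Omega^p_g\otimes\Lambda_k$ satisfy $\DD\omega\in K^{p+1}$.
If $k\ge1$, then (\ref{eq:koszul}) lets us lower $k$ by subtracting a
boundary from $\omega$. If $k=0$, then $\omega\in K^p$.
So the quotient complex is acyclic.
\qed

By Lemma \ref{lem:qis} and Proposition \ref{prop:MV}, we have
$R^ig_*K^\bullet=U^CF^i$.
The left side is $\cO_S$-coherent by Grauert's theorem.
By the equivalences stated after (\ref{eq:UC}), the set $C$ is complete and
$U^CF^i=\cP F^i$.
\qed

\subsection{Proof of Theorem \ref{thm:D}}

Let $t$ be the coordinate of $S$.
By Proposition \ref{prop:exist}, we may assume that there is an adapted
complete set $C$.
Theorem \ref{thm:B} gives a map of coherent sheaves
$R^ig_*K^\bullet\to\cP F^i$.
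It is an isomorphism on the punctured disc, by Theorem \ref{thm:C}.
So its kernel is the torsion subsheaf, and we have to prove that it is
surjective at $0$.

Let $\widehat F=\bigoplus_{c\in C}\widehat F_c$ be the formal decomposition
of $F^i_0\otimes\CC[[t]]$.
It suffices to show that the completed image contains $\cP\widehat F_c$ for
each $c\in C$.
Replacing $\DD$ by $\DD-dc$ does not change $K^\bullet$,
so we may assume that $c=0$.

\subsubsection{A family of coherent complexes}

For $k\in\mathbb Z$, put $U_k=\cU_{\va(\vb),k}/\mu$ and
$L_k^p=\Omega^p_g\otimes U_{k+p}$.
The $L_k^\bullet$ are increasing subcomplexes of
$L_\infty^\bullet=\Omega_g^\bullet\otimes UM$, with union
$L_\infty^\bullet$. For $k\le-d$ they are contained in $K^\bullet$.
For $m\ge1$, we set
\[
 H_{k,m}=\HH^i\bigl(g^{-1}(0),\,L_k^\bullet/t^mL_k^\bullet\bigr).
\]
These spaces are finite dimensional for finite $k$.
By Theorem \ref{thm:A}, the cohomology of $Rg_*L^\bullet_\infty$ has no
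$t$-torsion. Hence
\begin{equation}\label{eq:limit}
 \varinjlim_kH_{k,m}=UF^i/t^mUF^i
 =\cP\widehat F_0/t^m\cP\widehat F_0 .
\end{equation}

For $z\in\CC$, let $\widetilde L_k^\bullet$ be the absolute complex with
terms $\Omega^p_X(\log D)\otimes U_{k+p}$ and differential $\DD-z\,dt/t$.
The wedge product with $dt/t$ gives an exact sequence
\[
 0\to L^\bullet_{k+1}[-1]\to\widetilde L^\bullet_k\to L^\bullet_k\to0 .
\]
Its connecting map $H_{k,m}\to H_{k+1,m}$ is $\nabla-z\iota$.
Here $\iota$ is induced by the inclusion, and $\nabla$ is the Gauss--Manin
operator, which induces $t\eth_t$ on $F^i$.
The maps $\iota$ and $\nabla$ commute.

\begin{lemma}\label{lem:pencil}
For $z$ outside a countable set, $\nabla-z\iota$ is bijective for all $k$
and $m$.
\end{lemma}
\pf
We show that $\widetilde L_k^\bullet/t^m$ is acyclic.
The complex $\widetilde L_{k+1}^\bullet/\widetilde L_k^\bullet$ is
$\cO_X$-linear. In the formal model it is a sum of Koszul complexes of the
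nowhere vanishing logarithmic forms $d\log\fa$, for polar $\fa$.
So it is acyclic, and the same holds with $\vb$ replaced by $\vb-mB$.
We may therefore take $k=\infty$.

The complex $\widetilde L_\infty^\bullet/t^m$ has a finite filtration with
quotients
$\Omega_X^\bullet(\log D)\otimes(U_\va M/U_{\va-\epsilon D_j}M)$,
where $D_j$ has multiplicity $N_j>0$ in $g^*B$.
On such a quotient, contraction with $x_j\partial_{x_j}$ is a homotopy
between $\vartheta_j-zN_j$ and $0$.
By Lemma \ref{lem:local}(iii), this operator is invertible for all but
finitely many $z$.
\qed

\subsubsection{The end of the proof}

Fix $z$ as in Lemma \ref{lem:pencil}.
For fixed $m$, the maps $\nabla-z\iota$ identify all the $H_{k,m}$ with one
finite dimensional space, and $\iota$ becomes a single endomorphism of it.
Put
\[
 W_{k,m}=\bigcap_{r\ge0}\iota^r(H_{k-r,m}).
\]
By Fitting's decomposition, $W_{k,m}$ maps isomorphically onto the limit
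(\ref{eq:limit}). Moreover, $\iota W_{k,m}=W_{k+1,m}$ and
$\nabla W_{k,m}\subset W_{k+1,m}$.
The $W_{k,m}$ are $\CC[t]$-submodules, compatible for varying $m$.

The cohomology of $Rg_*L_k^\bullet$ is $\cO_S$-coherent, so
$\varprojlim_mH_{k,m}$ is the completion of $(R^ig_*L_k^\bullet)_0$.
Let $W\subset\widehat F$ be the image of its submodule
$\varprojlim_mW_{k,m}$.
Then $W$ is finitely generated over $\CC[[t]]$, independent of $k$,
and stable under $t\eth_t$.
For $c\ne0$, the operator $t\eth_t$ raises the pole order of every non-zero
element of $\widehat F_c$.
Hence $W$ has zero projection to these summands.
Since $W$ lies in $UF^i\otimes\CC[[t]]$, we get $W\subset\cP\widehat F_0$.

By (\ref{eq:limit}), the module $W$ maps onto
$\cP\widehat F_0/t\cP\widehat F_0$.
Nakayama's lemma gives $W=\cP\widehat F_0$.
Taking $k\le-d$, we see that $W$ lies in the completed image of
$R^ig_*K^\bullet$. This proves Theorem \ref{thm:D}.
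\qed

\subsection{Examples}

\paragraph{Rescaling at $\tau=0$}
Let $Y$ be projective, and let $f:Y\to\mathbb P^1$ have its poles in a
simple normal crossing divisor.
Consider the harmonic line bundle with Higgs field $d(\tau f)$ on
$\CC_\tau\times Y$, as in \cite{Kon}.
After toroidal blow-ups over $\tau=0$, the function $\tau f$ is monomial.
These blow-ups preserve the bundle of logarithmic forms.
Along the poles, $d\log(\tau f)$ equals $d\log f$ in $\Omega^1_g$,
and so it does not vanish.
Hence $C=\{0\}$ is non-degenerate.
Theorem \ref{thm:C} shows that the direct images are tame at $\tau=0$,
and that their lattices are the direct images of the Kontsevich complexes
of the blow-up.

\paragraph{The Fourier transform at $\tau=\infty$}
Take a tame harmonic bundle on $\mathbb P^1_x$ with singularities in
$\Sigma\cup\{\infty\}$, where $0\in\Sigma\subset\CC$.
Put $t=1/\tau$, and tensor its pull-back to $\mathbb P^1\times S$ with the
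harmonic line bundle with Higgs field $d(x/t)$.
Blow up the points $(\sigma,0)$ for $\sigma\in\Sigma$, and let
$C=\{\sigma/t\mid\sigma\in\Sigma\}$.
All the functions $(x-\sigma)/t$ are then monomial, so $C$ is adapted.

On the exceptional curve over $\sigma$, the function $(x-\sigma)/t$ is
holomorphic, except at the node where this curve meets the strict transform
of $t=0$.
At that node, and at every point of the strict transform other than the
remaining nodes, the relative logarithmic form $dx/(x-\sigma)$ does not
vanish.
So $C$ is non-degenerate.
Theorem \ref{thm:C} gives the irregular values and the parabolic lattices
of the Fourier transform at infinity.
One may compare this with the construction of the parabolic Nahm transform
by blow-ups in \cite{AS}.

\end{document}
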